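\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sH}{{\sf H}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sV}{{\tt V}}
\newcommand{\dd}{{\tt d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nin}{\noindent}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
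\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spann}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Wedge duality for nets of standard subspaces\\ on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected Lie group, $h$ an Euler element of its Lie algebra, and $\sV$ the standard subspace that $h$ specifies in an antiunitary representation. We ask when a homogeneous space of $G$ carries an isotone covariant net with the Reeh--Schlieder property in which both $\sV$ and its symplectic complement $\sV'$ belong to open subsets (wedge duality). For every $G$ we prove a necessary condition: on the largest subrepresentation without non-zero positive generators, $\sV'$ is a $G$-translate of $\sV$.

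For reductive groups the condition is also sufficient, so that all representations carrying such nets are determined. It is sufficient as well for arbitrary groups under the spectrum condition of Neeb and \'Olafsson, and then their open semigroup serves as the wedge. All results hold for an arbitrary twist of $\sV'$. A solvable example shows that the condition is not sufficient in general.
\end{abstract}

\tableofcontents

\section{Introduction}

A closed real subspace $\sV$ of a complex Hilbert space $\cH$ is {\it cyclic} if $\sV+i\sV$ is dense, and {\it standard} if moreover $\sV\cap i\sV=\{0\}$. It can then be recovered from its modular objects as $\sV=\Fix(J_\sV\Delta_\sV^{1/2})$. Its symplectic complement
\[ \sV'=\{\xi\in\cH : \Im\la\xi,\sV\ra=\{0\}\} \]
is the standard subspace with modular objects $(\Delta_\sV^{-1},J_\sV)$; see \cite{Lo08}. Bosonic second quantization turns $\sV$ into a von Neumann algebra and $\sV'$ into its commutant. To construct a local quantum field from standard subspaces, one therefore has to place both $\sV$ and $\sV'$ in space-time.

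Let $G$ be a connected Lie group with Lie algebra $\g$. Let $h\in\g$ be an {\it Euler element}, by which we mean that $\g=\g^1\oplus\g^0\oplus\g^{-1}$ for $\g^j=\ker(\ad h-j)$. We assume that $\tau=e^{\pi i\ad h}$ integrates to an involution of $G$, also denoted $\tau$. An antiunitary representation $(U,\cH)$ of $G_\tau=G\rtimes\{\1,\tau\}$ determines, as in \cite{BGL02}, a standard subspace $\sV$ with
\[ J_\sV=J:=U(\tau),\qquad \Delta_\sV^{-it/2\pi}=U(\exp th). \]
We also fix a {\it twist}, i.e., a unitary operator $Z$ commuting with $U(G)$. The main case is $Z=\1$.

A {\it net} on a homogeneous space $M$ of $G$ assigns a closed real subspace $\sH(\cO)\subseteq\cH$ to each open subset $\cO\subseteq M$. We call it {\it $Z$-dual} if it has the following five properties:
\begin{itemize}
\item[(Iso)] $\sH(\cO_1)\subseteq\sH(\cO_2)$ for $\cO_1\subseteq\cO_2$.
\item[(Cov)] $\sH(g\cO)=U(g)\sH(\cO)$ for $g\in G$.
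\item[(RS)] $\sH(\cO)$ is cyclic for $\cO\neq\emptyset$ (Reeh--Schlieder property).
\item[(BW)] $\sH(W)=\sV$ for some open $W\neq\emptyset$ (Bisognano--Wichmann property).
\item[(Dual)] $\sH(W')=Z\sV'$ for some open $W'\neq\emptyset$ (wedge duality).
\end{itemize}
In such a net, $\sH(\cO_1)$ is standard for $\emptyset\neq\cO_1\subseteq gW$, and $\sH(\cO_2)\subseteq Z\sH(\cO_1)'$ for $\cO_2\subseteq gW'$. On $M=G$ there is the sharper requirement
\begin{itemize}
\item[(Inv)] (Dual) holds with $W'=\tau(W)$.
\end{itemize}
The basic examples of nets on $G$ come from real spaces $\sE\subseteq\cH^{-\infty}$ of distribution vectors:
\[ \sH_\sE(\cO):=\overline{\spann_\R U^{-\infty}(C_c^\infty(\cO,\R))\sE}. \]

The main theorem of Neeb and \'Olafsson \cite[Thm.~5.3]{NO21} concerns sums $\g$ of simple hermitian Lie algebras of tube type. It covers the irreducible representations whose {\it positive cone}
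\[ C_U=\{x\in\g : -i\partial U(x)\ge 0\} \]
is pointed and generating. For these it provides a net $\sH_\sE$ with (Iso), (Cov), (RS) and (BW), where $W$ is an open semigroup $S$. It also lists (Inv) with $Z=\1$. For that particular net, however, (Inv) holds only with a scalar twist, unless an integrality condition is met (Remark~\ref{rem:phase}).

The first four properties have since been obtained much more generally. Oeh \cite{Oeh22} treats certain non-reductive groups with a spectrum condition. The work of Frahm, Neeb and \'Olafsson \cite{FNO25}, Simon \cite{Si24}, and Morinelli and Neeb \cite{MN24} covers all representations of reductive groups. Belti\c{t}\u{a} and Neeb \cite{BN25} show that, for any $G$, the four properties can be realized if and only if $U$ is regular (Definition~\ref{def:reg}). Twisted duality appears in \cite{MN21, MNO26} as an axiom for nets on an abstract set of wedges which is assumed to contain complements. In that setting, \cite{MNO26} derives a spin--statistics theorem in the tradition of \cite{GL95}.

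Here we ask which representations admit all five properties. Let $\cH_\circ$ be the largest subrepresentation in which no generator $-i\partial U(x)$, $x\in\g$, is positive and non-zero (Definition~\ref{def:conefree}). The answer is governed by the condition
\begin{equation}\label{eq:star}
U(g)\sV\cap\cH_\circ=Z\sV'\cap\cH_\circ\quad\text{for some } g\in G. \tag{$*$}
\end{equation}
We prove the following, with no irreducibility assumption.
\begin{itemize}
\item For every connected Lie group, \eqref{eq:star} is necessary for the existence of a $Z$-dual net on any homogeneous space (Theorem~\ref{thm:nec}).
\item If $\g$ is reductive, then \eqref{eq:star} is necessary and sufficient, and the net can be taken of the form $\sH_\sE$ with (Inv) (Theorem~\ref{thm:main}).
\item The same holds for arbitrary $\g$ if the cones $C_\pm:=\pm C_U\cap\g^{\pm1}$ have interior points in $\g^{\pm1}$, and then $W=S$ (Theorem~\ref{thm:spec}).
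\end{itemize}
For a simple group this gives a dichotomy. A positive energy representation without fixed vectors admits every twist. If $C_U=\{0\}$, duality forces $h$ to be conjugate to $-h$ and forces a spin--statistics relation on the twist (Corollary~\ref{cor:simple}).

\medskip
\nin{\bf Content of this paper:}
Section~\ref{sec:2} translates the problem into one about intersections of standard subspaces. Section~\ref{sec:3} contains the central argument: if $C_U=\{0\}$, two standard subspaces of Euler type whose intersection stays cyclic under perturbation are conjugate under $G$. Section~\ref{sec:4} constructs nets under the spectrum condition, and Section~\ref{sec:5} treats reductive groups. A disintegration lemma is proved in Appendix~\ref{app:a}.

\medskip
\nin{\bf Perspectives:}
One might hope that \eqref{eq:star} is sufficient for all Lie groups. We disprove this in Section~\ref{sec:6}. We do not obtain a complete criterion for non-reductive groups when the positive cone is non-zero but too small for Theorem~\ref{thm:spec}.

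\subsection*{Notation}
\begin{itemize}
\item Hilbert spaces are separable, and scalar products are antilinear in the first argument. A subset is {\it total} if its complex span is dense.
\item For $x\in\g$ and $\zeta\in\C$ we put $U_x(\zeta):=e^{\zeta\partial U(x)}$, with domain $\cD(U_x(\zeta))$. The spaces of smooth and analytic vectors are $\cH^\infty$ and $\cH^\omega$.
\item $H:=\la\exp\g^0\ra$. This group preserves $\sV$ and $\sV'$.
\item $\g_h:=\R h+\g^1+\g^{-1}+[\g^1,\g^{-1}]$ is the ideal generated by $h$, and $G_h:=\la\exp\g_h\ra$. We have $G=G_hH$.
\item $\cH_\sE(\cO)$ is the closed complex span of $\sH_\sE(\cO)$.
\end{itemize}

\section{Nets and intersections of standard subspaces}\label{sec:2}

This section collects the elementary tools. We use the following known facts.
\begin{itemize}
\item[(S1)] $\xi\in\sV$ if and only if $t\mapsto U(\exp th)\xi$ extends continuously to the strip $0\le\Im\zeta\le\pi$, holomorphically in the interior, with value $J\xi$ at $\pi i$. The extension is $U_h(\zeta)\xi$, and its norm is at most $\|\xi\|$ (\cite[Prop.~2.1]{NOO21}).
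\item[(S2)] A cyclic subspace of $\sV$ which is invariant under $\Delta_\sV^{i\R}$ equals $\sV$ (\cite[Prop.~3.10]{Lo08}).
\item[(S3)] $U(\exp x)\sV\subseteq\sV$ for $x\in C_+\cup C_-$ (\cite{Lo08, Ne22}).
\end{itemize}
By (S2), the closed real tensor product $\sV_1\otimes\sV_2$ of two standard subspaces has the modular objects $(\Delta_1\otimes\Delta_2,J_1\otimes J_2)$. In particular $(\sV_1\otimes\sV_2)'=\sV_1'\otimes\sV_2'$.

\subsection{A criterion for duality}

\begin{defn}\label{def:reg}
For $A\subseteq G$ we put $\sV_A:=\bigcap_{a\in A}U(a)\sV$ and $\sV'_A:=\bigcap_{a\in A}U(a)\sV'$. As in \cite{MN24}, $U$ is called {\it regular} if $\sV_N$ is cyclic for some $e$-neighborhood $N$.
\end{defn}

The next proposition is a two-wedge version of the criterion in \cite{BN25}.

\begin{prop}\label{prop:crit}
{\rm(a)} If some homogeneous space carries a $Z$-dual net, then $\sV_A\cap Z\sV'_B$ is cyclic for some non-empty open $A,B\subseteq G$.

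{\rm(b)} If $A,B\subseteq G$ are open and non-empty and $\sE:=\sV_A\cap Z\sV'_B$ is cyclic, then $\sH_\sE$ is a $Z$-dual net on $G$ with $W=HA^{-1}$ and $W'=HB^{-1}$. If $B=\tau(A)$, it satisfies {\rm(Inv)}.
\end{prop}

\begin{proof}
(a) By transitivity, there are non-empty open sets $\cO\subseteq M$ and $A,B\subseteq G$ with $A^{-1}\cO\subseteq W$ and $B^{-1}\cO\subseteq W'$. Then $\sV_A\cap Z\sV'_B$ contains $\sH(\cO)$.

(b) As $\sE\subseteq\cH$, the space $\sH_\sE(\cO)$ is the closed real span of $U(\cO)\sE$. This gives (RS) and the inclusions $\sH_\sE(W)\subseteq\sV$ and $\sH_\sE(W')\subseteq Z\sV'$. Both are equalities by (S2).
\end{proof}

\begin{defn}\label{def:conefree}
For a closed $G$-invariant subspace $\cK\subseteq\cH$, let $C_\cK$ be the positive cone of the representation on $\cK$. We call $\cK$ {\it cone-free} if all elements of $C_\cK$ act trivially on $\cK$. The closed span $\cH_\circ$ of all cone-free subspaces is again cone-free.
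\end{defn}

Since $C_{Z\cK}=C_\cK$ and $C_{J\cK}=-\tau(C_\cK)$, the projection onto $\cH_\circ$ commutes with $Z$ and $U(G_\tau)$. If $U$ is irreducible with discrete kernel, then $\cH_\circ=\cH$ for $C_U=\{0\}$, and $\cH_\circ=\{0\}$ otherwise.

\subsection{Two lemmas on perturbations}

\begin{lem}\label{lem:cone}
For every $e$-neighborhood $N$, the element $h$ is an interior point, relative to $\g_h$, of the convex cone generated by $\Ad(N)h$.
\end{lem}

\begin{proof}
Otherwise there is a non-zero $\ell\in\g_h^*$ with $\ell(h)=0$ and $\ell\ge0$ on $\Ad(N)h$. For $x_{\pm1}\in\g^{\pm1}$ we have
\[ e^{t\ad(x_1+x_{-1})}h=h-t(x_1-x_{-1})+t^2[x_1,x_{-1}]+O(t^3). \]
Hence $\ell$ vanishes on $\g^{\pm1}$ and $\ell([x_1,x_{-1}])\ge0$. Changing the sign of $x_1$, we obtain $\ell=0$, a contradiction.
\end{proof}

The following is the usual Reeh--Schlieder argument.

\begin{lem}\label{lem:rs}
Let $\Sigma\subseteq\g$ and suppose that $\xi\in\cD(U_x(i))$ for all $x\in\Sigma$. Then, for every $e$-neighborhood $N$, the closed complex span of $U(N)\xi$ contains $U(g)\xi$ for all $g$ in the group generated by $\exp(\R\Sigma)$.
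\end{lem}

\begin{proof}
Let $v\perp U(N)\xi$, and let $\cO\ni e$ be the interior of the zero set of $g\mapsto\la v,U(g)\xi\ra$. For $g\in\cO$ and $x\in\Sigma$, the function $t\mapsto\la v,U(g\exp tx)\xi\ra$ vanishes near $0$. It is the boundary value of a holomorphic function on a strip, so it vanishes identically. Thus $\cO\exp(\R x)\subseteq\cO$.
\end{proof}

\section{Overlapping standard subspaces}\label{sec:3}

In this section we prove that \eqref{eq:star} is necessary. Up to and including Theorem~\ref{thm:conj}, we work in the following setting:
\begin{itemize}
\item[(O1)] $G$ is simply connected and $(U,\cH)$ is a unitary representation of $G$.
\item[(O2)] $h_1,h_2$ are Euler elements, with involutions $\tau_1,\tau_2$, and each of them generates $\g$ as an ideal.
\item[(O3)] $\sV_1,\sV_2$ are standard subspaces whose modular objects satisfy $\Delta_j^{-it/2\pi}=U(\exp th_j)$ and $J_jU(g)J_j=U(\tau_j(g))$.
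\end{itemize}
Let $\sK$ be the real space of all $\xi$ such that $U(g)\xi\in\sV_1\cap\sV_2$ for all $g$ in some $e$-neighborhood. For $\xi\in\sK+i\sK$ we put
\[ \xi_j(\theta):=U_{h_j}(i\theta)\xi,\qquad 0\le\theta\le\pi. \]

Let $G_\C$ be the simply connected group with Lie algebra $\g_\C$, let $\sigma$ be its complex conjugation, and let $\iota\colon G\to G_\C$ be the natural map. It is a covering of the identity component of $G_\C^\sigma$. We write $e^x$ for the exponential function of $G_\C$ and fix a norm on $\g_\C$.

The idea is to join $e^{i\theta h_1}$ to $e^{i\theta h_2}$ by a geodesic of $\iota(G)\backslash G_\C$, to continue the orbit map of $\xi$ along it, and to let $\theta$ grow from $0$ to $\pi$. It is modelled on Loeb's work on geodesic convexity of invariant pseudoconvex domains \cite{Loe85}. We shall see that the geodesics can escape to infinity only in a direction of $C_U$.

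\subsection{Continuation of analytic vectors}

We call a holomorphic map $F$ from an open subset of $G_\C$ to $\cH$ {\it equivariant} if, for each $\gamma$ in its domain, $F(\iota(g)\gamma)=U(g)F(\gamma)$ for $g$ near $e$. Its values are analytic vectors. Its germ at $\gamma$ is determined by $F(\gamma)$, and every analytic vector occurs in this way. The \'etal\'e space of equivariant germs is therefore the set
\[ \cX=G_\C\times\cH^\omega. \]
It is a Hausdorff space and the projection $\cX\to G_\C$ is a local homeomorphism. The group $G$ acts continuously on $\cX$ by $g.(\gamma,\eta)=(\iota(g)\gamma,U(g)\eta)$.

As for every local homeomorphism of Hausdorff spaces, a lift of a path is determined by its initial point. If a path has a lift, then so do all nearby paths with nearby initial points, and the end points depend continuously on these data.

\begin{lem}\label{lem:lift}
Let $Y\in\g$ and $(\gamma,\eta)\in\cX$. The path $e^{itY}\gamma$, $0\le t\le1$, has a lift starting in $(\gamma,\eta)$ if and only if $\eta\in\cD(U_Y(i))$ and $U_Y(i)\eta\in\cH^\omega$. The lift is then $(e^{itY}\gamma,U_Y(it)\eta)$.
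\end{lem}

\begin{proof}
If $(e^{itY}\gamma,\eta_t)$ is a lift, then $r+it\mapsto U(\exp rY)\eta_t$ is continuous on the closed strip and holomorphic in its interior. By spectral theory, $\eta\in\cD(U_Y(i))$ and $\eta_t=U_Y(it)\eta$.

Conversely, let $\eta':=U_Y(i)\eta$ be analytic. It suffices to show that each $U_Y(it)\eta$ is analytic, because the first part then identifies the local lifts through these points. Put
\[ R_n(\zeta):=\sqrt{n/\pi}\int_\R e^{-n(r-\zeta)^2}U(\exp rY)\,dr. \]
The seminorms of $\cH^\infty$ grow at most exponentially along $U(\exp rY)\eta$. Hence $R_n(\zeta)\eta$ is an entire $\cH^\infty$-valued function. Moreover $R_n(i)\eta=R_n(0)\eta'$, and $R_n(0)\to\1$ pointwise on $\cH^\infty$.

For $D$ in the enveloping algebra of $\g_\C$, the norm of the entire function $\dd U(e^{(\zeta-it)\ad Y}D)R_n(\zeta)\eta$ depends only on $\Im\zeta$. The three lines theorem bounds $\|\dd U(D)R_n(it)\eta\|$ by
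\[ \max\big(\|\dd U(e^{-it\ad Y}D)R_n(0)\eta\|,\ \|\dd U(e^{i(1-t)\ad Y}D)R_n(0)\eta'\|\big). \]
The same estimate holds for $R_n-R_m$. Therefore $R_n(it)\eta$ converges in $\cH^\infty$ to $U_Y(it)\eta$, and the estimate passes to the limit. A smooth vector $v$ is analytic if and only if there is a $c$ with $\|\dd U(x)^kv\|\le c^{k+1}k!$ for all $k$ and all $x$ in the unit ball of $\g_\C$. Taking $D=x^k$ completes the proof.
\end{proof}

The next lemma is a variant of \cite[Thm.~7.8]{BN24}. It will exclude conjugate points on our geodesics.

\begin{lem}\label{lem:eigen}
Let $Y,x\in\g$ satisfy $[Y,x]=\mu x$ with $\mu\in\R$ and $|\mu|\ge\pi$. If $\eta\in\cH^\omega\cap\cD(U_Y(i))$, then $\partial U(x)\eta=0$.
\end{lem}

\begin{proof}
Put $P:=-i\partial U(x)$ and choose $\eps>0$ with $\eta\in\cD(e^{\eps|P|})$. Let $v$ lie in the spectral subspace $|P|\ge a$, where $a>0$. Then $U(\exp(-rY))v$ lies in the spectral subspace $|P|\ge ae^{\mu r}$. The bounded holomorphic function $\Phi(\zeta)=\la v,U_Y(\zeta)\eta\ra$ on $0<\Im\zeta<1$ therefore satisfies $\log|\Phi(r)|\le c-\eps ae^{\mu r}$ for $r\in\R$. Thus
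\[ \int_\R\frac{\log|\Phi(r)|}{\cosh\pi r}\,dr=-\infty, \]
which forces $\Phi=0$. Hence $\eta\perp v$ for all such $v$.
\end{proof}

\begin{lem}\label{lem:limit}
Let $Y_n\in\g$ and $\eta_n\in\cD(U_{Y_n}(i))$. Suppose that $\eta_n\to\eta$ and that the sequence $U_{Y_n}(i)\eta_n$ is bounded.
\begin{itemize}
\item[\rm(a)] If $Y_n\to Y$, then $\eta\in\cD(U_Y(i))$ and $U_{Y_n}(i)\eta_n\to U_Y(i)\eta$ weakly.
\item[\rm(b)] If $|Y_n|\to\infty$ and $Y_n/|Y_n|\to X$, then $\eta$ lies in the spectral subspace $-i\partial U(X)\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Put $A_x:=i\partial U(x)$, so that $U_x(i)=e^{A_x}$. For $f\in C_c(\R)$, the operator $f(A_x)$ depends strongly continuously on $x$, because $U(\exp tx)$ does.

(a) Every weak limit point $\eta'$ of $U_{Y_n}(i)\eta_n$ satisfies $f(A_Y)\eta'=(f\cdot\exp)(A_Y)\eta$ for all $f\in C_c(\R)$. This means that $\eta'=e^{A_Y}\eta$.

(b) If $f$ is supported in $[\delta,\infty)$ with $\delta>0$, then
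\[ \|f(A_{Y_n/|Y_n|})\eta_n\|\le\|f\|_\infty e^{-\delta|Y_n|}\|U_{Y_n}(i)\eta_n\|\to0. \]
Hence $f(A_X)\eta=0$.
\end{proof}

\subsection{Extension to a local wedge}

To start the continuation, we need a local version of the Malgrange--Zerner flat tube theorem.

\begin{lem}\label{lem:wedge}
For $\xi\in\sK$ there exist an open subset $\Xi\subseteq G_\C$ and an equivariant holomorphic map $F\colon\Xi\to\cH$ with the following property. For every $c>0$ and all sufficiently small $\theta>0$, the set $\Xi$ contains
\begin{equation}\label{eq:points}
e^{i\theta((1-t)h_1+th_2)+x}\quad\text{for}\quad 0\le t\le1,\ x\in\g_\C,\ |x|\le c\theta^2,
\end{equation}
and $F(e^{i\theta h_j})=\xi_j(\theta)$ for $j=1,2$.
\end{lem}

\begin{proof}
Choose an $e$-neighborhood $N$ with $U(N^{-1}N)\xi\subseteq\sV_1\cap\sV_2$. By (S1),
\begin{equation}\label{eq:bound}
\|U_k(\zeta)U(g)\xi\|\le\|\xi\|\quad\text{for } k\in\Ad(N)\{h_1,h_2\},\ g\in N,\ 0\le\Im\zeta\le\pi.
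\end{equation}
By Lemma~\ref{lem:cone}, there are $k_1,\dots,k_m\in\Ad(N)\{h_1,h_2\}$ spanning $\g$, such that $h_1$ and $h_2$ are linear combinations of them with strictly positive coefficients. The map $\gamma(z):=e^{z_1k_1}\cdots e^{z_mk_m}$ is a submersion near $0\in\C^m$.

Let $\cD_r$ be the space of those $v$ for which $x\mapsto U(\exp x)v$ extends holomorphically to the ball of radius $r$ in $\g_\C$. By Nelson's theorem \cite{Nel59}, $\cD_{2r}$ is dense for all small $r$; we fix such an $r$. For $v\in\cD_r$, the function $g\mapsto\la U(g^{-1})v,\xi\ra$ extends to a holomorphic function $f_v$ on an $e$-neighborhood of $G_\C$ that does not depend on $v$. We claim that there is an $\eps>0$, independent of $v$, with
\begin{equation}\label{eq:fv}
|f_v(\gamma(z))|\le\|v\|\,\|\xi\|\quad\text{for } |z|<\eps,\ \Im z_1,\dots,\Im z_m\ge0.
\end{equation}
If only $z_l$ is non-real, then $f_v(\gamma(z))=\la v,U(g)U_{k_l}(z_l)U(g')\xi\ra$ with $g'\in N$, and \eqref{eq:bound} applies. For the general case, choose $\psi_1,\dots,\psi_m$ in the disc algebra with $\psi_l(0)=i$, whose imaginary parts on the circle are non-negative and have disjoint supports. The analytic disc $w\mapsto(\Re z_l+\psi_l(w)\Im z_l)_l$ has center $z$ and size $O(|z|)$. On its boundary at most one coordinate is non-real. Now \eqref{eq:fv} follows from the maximum principle.

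On the open set $\Xi:=\gamma(\{|z|<\eps:\Im z_l>0\text{ for all } l\})$ we thus obtain a bounded holomorphic map $F$ with $\la v,F(\cdot)\ra=f_v$. It is equivariant: for $v\in\cD_{2r}$ and $g$ near $e$ we have $U(g^{-1})v\in\cD_r$ and $f_{U(g^{-1})v}=f_v(\iota(g)\,\cdot)$.

Write $(1-t)h_1+th_2=\sum_ly_lk_l$, with the $y_l$ in a fixed compact subset of $(0,\infty)$. As $\gamma$ is a submersion, the point \eqref{eq:points} equals $\gamma(z)$ for some $z=i\theta y+O(\theta^2)$. It therefore lies in $\Xi$ for small $\theta$. Finally, $f_v(e^{i\theta h_j})=\la v,\xi_j(\theta)\ra$ by analytic continuation in one variable.
\end{proof}

For $\xi\in\sK$, the vectors $\xi_j(\theta)$ and $\xi_j(\pi-\theta)=J_j\xi_j(\theta)$ are thus analytic for small $\theta>0$. By Lemma~\ref{lem:lift},
\[ x_j(\theta):=(e^{i\theta h_j},\xi_j(\theta)),\qquad 0<\theta<\pi, \]
is a continuous curve in $\cX$.

\subsection{Conjugacy of overlapping subspaces}

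\begin{thm}[Conjugacy Theorem]\label{thm:conj}
Assume {\rm(O1)--(O3)}. If $\sK$ is total and $C_U=\{0\}$, then $\sV_1=U(s)\sV_2$ for some $s\in G$.
\end{thm}

\begin{proof}
First we note that $\{\xi_1(\theta):\xi\in\sK\}$ is total for each $\theta\in[0,\pi]$. Indeed, let $v$ be orthogonal to this set and $\xi\in\sK$. Since $U(\exp rh_1)\xi\in\sK$ for small $r$, the function $\la v,U_{h_1}(\zeta)\xi\ra$ vanishes on a segment, hence also at $0$. So $v=0$.

Let $\cR\subseteq\g$ be the open set of those $Y$ for which $\ad Y$ has no eigenvalue in $\pi\Z\setminus\{0\}$. The map
\[ \cR\times G\to G_\C,\qquad (Y,s)\mapsto e^{-iY}\iota(s) \]
is a local diffeomorphism, because the imaginary part of its differential at $(Y,e)$ is $-\sin(\ad Y)/\ad Y$. Consider the path $e^{i\theta h_1}e^{-i\theta h_2}$, $0\le\theta<\pi$. Let $(Y_\theta,s_\theta)$, $0\le\theta<\theta^*$, be its maximal lift starting in $(0,e)$. Thus $0<\theta^*\le\pi$ and
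\begin{equation}\label{eq:group}
e^{iY_\theta}e^{i\theta h_1}=\iota(s_\theta)e^{i\theta h_2}.
\end{equation}
If $Y_\theta$ has a limit point in $\cR$ as $\theta\to\theta^*$, then this solution of \eqref{eq:group} extends across $\theta^*$. Indeed, the induced map $\cR\to G_\C/\iota(G)$ is a local homeomorphism, which extends $Y_\theta$, and $G\to\iota(G)$ is a covering, which extends $s_\theta$.

\medskip
\nin{\bf Step 1:} For $\xi\in\sK$ and $0<\theta<\theta^*$, we have $\xi_1(\theta)\in\cD(U_{Y_\theta}(i))$ and
\begin{equation}\label{eq:op}
U_{Y_\theta}(i)\,\xi_1(\theta)=U(s_\theta)\,\xi_2(\theta).
\end{equation}
For small $\theta$ we have $Y_\theta=\theta(h_2-h_1)+O(\theta^2)$ and $\log s_\theta=O(\theta^2)$. So the paths $e^{itY_\theta}e^{i\theta h_1}$ and $e^{t\log s_\theta}e^{i\theta h_2}$, $0\le t\le1$, lie in the set $\Xi$ of Lemma~\ref{lem:wedge}. They have the same end point, and both are lifted by the germs of $F$. With Lemma~\ref{lem:lift}, this proves \eqref{eq:op} for small $\theta$.

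The set of all $\theta\in(0,\theta^*)$ satisfying \eqref{eq:op} is closed by Lemma~\ref{lem:limit}(a). To see that it is open, let $\theta_0$ belong to it. By Lemma~\ref{lem:lift}, the path $e^{itY_\theta}e^{i\theta h_1}$ has a lift starting in $x_1(\theta)$ for $\theta=\theta_0$, hence for all $\theta$ near $\theta_0$. The end point of this lift and $s_\theta.x_2(\theta)$ are continuous curves in $\cX$. They have the same projection by \eqref{eq:group}, and they agree at $\theta_0$. So they agree near $\theta_0$, and Step~1 follows.

\medskip
\nin{\bf Step 2:} $Y_\theta$ stays bounded as $\theta\to\theta^*$.

Otherwise there are $\theta_n\to\theta^*$ with $|Y_{\theta_n}|\to\infty$ and $Y_{\theta_n}/|Y_{\theta_n}|\to X\neq0$. The right hand side of \eqref{eq:op} has norm at most $\|\xi\|$. By Lemma~\ref{lem:limit}(b), the spectral subspace $-i\partial U(X)\ge0$ contains the total set of all $\xi_1(\theta^*)$. Hence $X\in C_U$, a contradiction.

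\medskip
\nin{\bf Step 3:} $\theta^*=\pi$.

Suppose that $\theta^*<\pi$, and let $Y$ be a limit point of $Y_\theta$ at $\theta^*$. The vectors $\xi_1(\theta^*)$ are analytic, and they lie in $\cD(U_Y(i))$ by Lemma~\ref{lem:limit}(a). Let $[Y,x]=\mu x$ with $\mu\in\pi\Z\setminus\{0\}$. Lemma~\ref{lem:eigen} gives $\partial U(x)=0$, so that $x\in C_U=\{0\}$. Thus $Y\in\cR$, contradicting the maximality of $\theta^*$.

\medskip
\nin{\bf Step 4:} The lift extends to $\theta=\pi$, with $Y_\pi=0$ and $U(s_\pi)=J_1J_2$.

Let $Y$ be a limit point of $Y_\theta$ at $\pi$. By linearity, \eqref{eq:op} holds for $\xi=\xi'+i\xi''$ with $\xi',\xi''\in\sK$. The two vectors $\xi_j(\pi)=J_j(\xi'-i\xi'')$ have the same norm. Lemma~\ref{lem:limit}(a) therefore gives $\|U_Y(i)\eta\|\le\|\eta\|$ on the dense subspace $J_1(\sK+i\sK)$. As $U_Y(i)$ is closed, it is a contraction. This means that $Y\in C_U=\{0\}$. Since $0\in\cR$, the lift extends, and \eqref{eq:op} becomes $J_1\xi=U(s_\pi)J_2\xi$ for $\xi\in\sK$.

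\medskip
\nin{\bf Step 5:} $Y:=Y_{\pi/2}$ and $s:=s_{\pi/2}$ satisfy $\tau_1Y=-Y$ and $U(s)J_2U(s)^{-1}=J_1$.

We have $\iota(s_\pi)=e^{\pi ih_1}e^{-\pi ih_2}$. Apply $\sigma$ to \eqref{eq:group} at $\pi-\theta$ and multiply from the left by $e^{\pi ih_1}$. This shows that
\[ \big(-\tau_1Y_{\pi-\theta},\ \tau_1(s_{\pi-\theta})s_\pi\big) \]
also solves \eqref{eq:group}. It starts in $(0,z)$, where $z:=\tau_1(s_\pi)s_\pi\in\ker\iota$. By uniqueness of lifts, it equals $(Y_\theta,s_\theta z)$. Step~4 yields $U(z)=\1$. At $\theta=\pi/2$ we obtain $\tau_1Y=-Y$ and $U(s)=U(\tau_1(s))J_1J_2=J_1U(s)J_2$.

\medskip
\nin{\bf Step 6:} $\Ad(s)h_2=h_1$.

Write $Y=Y_++Y_-$ with $[h_1,Y_\pm]=\pm Y_\pm$. At $\theta=\pi/2$, equation \eqref{eq:group} reads
\[ e^{\pi ih_1/2}e^{Y_+-Y_-}=\iota(s)e^{\pi ih_2/2}. \]
Applying $\gamma\mapsto\gamma\sigma(\gamma)^{-1}$, we get $e^{\pi ih_1}=e^{\pi ih_3}$ for $h_3:=\Ad(s)h_2$. So $h_1$ and $h_3$ define the same involution of $\g$. They therefore commute and have the same centralizer. For $d:=(h_1-h_3)/2$, it follows that $\ad d$ has its eigenvalues in $\{0,\pm1\}$ and that $e^{2\pi id}=e$.

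The compact group $e^{i\R d}$ lies in a maximal torus of a maximal compact subgroup $K$ of $G_\C$. All roots of $K$ take values in $\{0,\pm1\}$ on $d$. Hence $d$ lies in the closed fundamental alcove of a suitable positive system. As $K$ is simply connected, $x\mapsto e^{2\pi ix}$ is injective on this alcove. Thus $d=0$.

By Steps~5 and~6, $U(s)\sV_2$ and $\sV_1$ have the same modular objects.
\end{proof}

We now return to the setting of the introduction.

\begin{thm}\label{thm:nec}
Let $G$ be any connected Lie group. If some homogeneous space of $G$ carries a $Z$-dual net for $(U,\cH)$, then \eqref{eq:star} holds.
\end{thm}

\begin{proof}
Take $A,B$ from Proposition~\ref{prop:crit}(a), pick $a\in A$ and $b\in B$, and put
\[ \sV_1:=U(a)\sV\cap\cH_\circ,\qquad \sV_2:=ZU(b)\sV'\cap\cH_\circ. \]
Let $\fn\subseteq\g_h$ be the ideal of elements acting trivially on $\cH_\circ$. The simply connected group with Lie algebra $\g_h/\fn$ acts on $\cH_\circ$ with positive cone $\{0\}$. Conditions (O2) and (O3) hold for the images of $\Ad(a)h$ and $-\Ad(b)h$. The projection onto $\cH_\circ$ maps $\sV_A\cap Z\sV'_B$ into $\sK$, so that $\sK$ is total in $\cH_\circ$. Now Theorem~\ref{thm:conj} yields \eqref{eq:star}.
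\end{proof}

\section{Duality under the spectrum condition}\label{sec:4}

In this section $G$ is an arbitrary connected Lie group. For a real subspace $\sK\subseteq\cH$, let $\sK^{-\infty}$ be its weak-$*$-closure in $\cH^{-\infty}$. We consider the $H$-invariant space
\begin{equation}\label{eq:E}
\sE:=\sV^{-\infty}\cap(Z\sV')^{-\infty}.
\end{equation}
Its relevance, for $Z=\1$, was pointed out in \cite[\S3.1]{NO21}. To show that it is large, we use operator-valued versions of the power functions in \cite[\S3.3]{NO21}.

\begin{lem}\label{lem:current}
For $x\in C_+\cup C_-$, we have $(\ker\partial U(x))^\perp\subseteq\cH_\sE(G)$.
\end{lem}

\begin{proof}
We may assume that $x\in C_+$; otherwise we replace $(h,x,\sV,Z\sV')$ by $(-h,-x,Z\sV',\sV)$. By the Stone--von Neumann theorem, $(\ker\partial U(x))^\perp$ is of the form $L^2(\R_+,\frac{dp}p;\cM)$, with
\[ (U(\exp bx)f)(p)=e^{ibp}f(p),\qquad (U(\exp th)f)(p)=f(e^tp). \]
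The commutant of these operators is $B(\cM)$. Hence $J$ and $ZJZ^{-1}$ act pointwise by conjugations $J_1$ and $J_2$ of $\cM$. Both conjugate the unitary $J_2J_1$ into its inverse, so they commute with its real Borel functions. We can thus write $J_2J_1=e^{-2\pi i\Lambda}$, where $\1\le\Lambda\le2\cdot\1$ commutes with $J_1$ and $J_2$.

For $u\in\Fix(J_1)$, the vector $u':=e^{-\pi i\Lambda}u$ is fixed by $J_2$. Using principal branches, put
\[ \eta_u(p):=(-ip)^\Lambda u=(ip)^\Lambda u'. \]
As $\eta_u/(1+p^3)$ is square integrable, $\eta_u$ is a distribution vector.

For a real test function $\phi$ on $\R$, let $\tilde\phi(p)=\int\phi(b)e^{ibp}\,db$ and $f:=\tilde\phi\,\eta_u$. If $\phi$ is supported in $(0,\infty)$, then $\tilde\phi$ decreases rapidly on the closed upper half plane. So $f(e^\zeta p)$ extends to $0\le\Im\zeta\le\pi$, and its value at $\zeta=\pi i$ is $\tilde\phi(-p)(ip)^\Lambda u=J_1f(p)$. By (S1), $f\in\sV$. If $\phi$ is supported in $(-\infty,0)$, we continue to $\zeta=-\pi i$ instead and obtain $\tilde\phi(-p)(-ip)^\Lambda u'=J_2f(p)$. Then $f\in Z\sV'$. Approximating $\delta_0$ from either side shows that $\eta_u\in\sE$.

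Now let $v$ be a smooth vector in the $G$-invariant space $\cH_\sE(G)^\perp$, with component $v(p)$ in $L^2$. Then $\eta_u(U(\exp bx)v)=0$ for all $b$. Hence $\la v(p),\eta_u(p)\ra=0$ almost everywhere. As $u$ is arbitrary, $v\in\ker\partial U(x)$. Since smooth vectors are dense in $\cH_\sE(G)^\perp$, the lemma follows.
\end{proof}

Suppose now that the cones $C_\pm$ have non-empty interiors $C_\pm^0$ in $\g^{\pm1}$. This holds under the assumptions (B1)--(B4) of \cite[\S3]{NO21}. Then
\[ S:=\exp(C_+^0)\,H\exp(C_-^0) \]
is open and satisfies $HS=S=SH$. By (S3), $U(S)\sV\subseteq\sV$ and $U(\tau(S))\sV'\subseteq\sV'$. If $\ker U$ is discrete, then $S$ is the semigroup $H\exp(C_+^0+C_-^0)$ of \cite{Ne22, NO21}, and $\tau(S)=S^{-1}$.

\begin{thm}\label{thm:spec}
Suppose that $C_\pm^0\neq\emptyset$ and that \eqref{eq:star} holds. Then the net $\sH_\sE$ defined by \eqref{eq:E} is $Z$-dual, with
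\[ \sH_\sE(S)=\sV\quad\text{and}\quad \sH_\sE(\tau(S))=Z\sV'. \]
It satisfies $\sH_\sE(\cO)=\sH_\sE(\cO H)$, and so descends to a $Z$-dual net on $G/H$.
\end{thm}

\begin{proof}
The common kernel $\cK$ of the operators $\partial U(x)$, $x\in C_+\cup C_-$, is the fixed space of the normal subgroup generated by $\exp(\g^{\pm1})$. It is cone-free, because $-\tau(C_\cK)=C_\cK$ and $\tau x-x$ acts trivially on $\cK$ for all $x\in\g$. As $G$ acts on $\cK$ through $H$, condition \eqref{eq:star} gives $\sV\cap\cK=Z\sV'\cap\cK\subseteq\sE$. Together with Lemma~\ref{lem:current}, this shows that $\cH_\sE(G)=\cH$.

For $\phi\in C_c^\infty(S,\R)$, the operator $U^{-\infty}(\phi)\colon\cH^{-\infty}\to\cH$ preserves $\sV$ and is continuous from the weak-$*$ to the weak topology. Hence $\sH_\sE(S)\subseteq\sV$. Likewise $\sH_\sE(\tau(S))\subseteq Z\sV'$. The $H$-invariance of $\sE$ gives $\sH_\sE(\cO g)=\sH_\sE(\cO)$ for $g\in H$, and a partition of unity gives $\sH_\sE(\cO H)=\sH_\sE(\cO)$.

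To prove (RS), we may shrink and translate $\cO$ so that $\cO\subseteq S$. Let $\xi=U^{-\infty}(\phi)\eta$ with $\phi\in C_c^\infty(\cO,\R)$ and $\eta\in\sE$. Then $U(N)\xi\subseteq\sH_\sE(\cO)\subseteq\sV$ for some symmetric $e$-neighborhood $N$. Lemma~\ref{lem:rs} applies with $\Sigma=\Ad(N)h$, which spans $\g_h$ by Lemma~\ref{lem:cone}. So $\cH_\sE(\cO)$ is $G_h$-invariant. The sets $g\cO H$, $g\in G_h$, cover $G$, and another partition of unity yields $\cH_\sE(\cO)=\cH_\sE(G)=\cH$.

By (S2), the two inclusions above are now equalities.
\end{proof}

\begin{rem}\label{rem:phase}
The net in \cite[Thm.~5.3]{NO21} is generated by a space $\sE_0$ of point evaluations ${\rm ev}_0^\xi$, where $e^{-\pi i\,\dd\rho(h)}\xi=J_\cK\xi$ in the notation used there. If $\dd\rho(h)=\mu\1$, then $J\sE_0=e^{-\pi i\mu}\sE_0$. Therefore
\[ \sH_{\sE_0}(\tau(S))=J\,\sH_{J\sE_0}(S)=e^{\pi i\mu}\sV'. \]
So that net satisfies (Inv) with $Z=\1$ exactly when $\mu\in\Z$. For the irreducible representations in question $\cH_\circ=\{0\}$, and Theorem~\ref{thm:spec} provides untwisted duality for every $\mu$, with the same semigroup $S$.
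\end{rem}

\section{Reductive groups}\label{sec:5}

We now prove that \eqref{eq:star} is sufficient when $\g$ is reductive. We rely on the following result (\cite[Thm.~4.23]{MN24}), which builds on \cite{FNO25} and, for non-linear groups, on \cite{Si24}.

\begin{thm}\label{thm:reg}
If $\g$ is reductive, then every antiunitary representation of $G_\tau$ is regular.
\end{thm}

This is trivial for central $h$. A single neighborhood $N$ works for all representations of a given group, since otherwise a countable direct sum of representations would fail to be regular.

For a closed subspace $\cK\subseteq\cH$ reducing $U(G_\tau)$ and $Z$, let $\Omega(\cK)$ be the set of all $w\in G$ having an open neighborhood $A$ such that $\sV_A\cap Z\sV'_{\tau(A)}\cap\cK$ is cyclic in $\cK$. This set is open. By Proposition~\ref{prop:crit}(b), our task is to show that $\Omega(\cH)\neq\emptyset$.

\subsection{A factor of positive energy}

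The next proposition shows that one simple factor with positive energy removes every obstruction coming from the twist or from the other factors.

\begin{prop}\label{prop:factor}
Let $G=G_1\times G_+\times G_-$ be simply connected and reductive, and write $h=k+k_++k_-$ accordingly. Suppose that $\g_1$ is simple, $k\neq0$, $C_U\cap\g_1\neq\{0\}$, and that $G_1$ has no non-zero fixed vector in $\cH\neq\{0\}$. Let $a\in G_+$ satisfy $\Ad(\tau(a))k_+=-\Ad(a)k_+$. Then there is a $y\in\g_1$ with
\[ \exp(-ty)\,a\in\Omega(\cH)\quad\text{for all } t>0. \]
\end{prop}

\begin{proof}
{\bf Step 1:} Reduction to $\mathfrak{sl}_2(\R)$.

The invariant cone $C:=C_U\cap\g_1$ is pointed and generating, so that $\g_1$ is hermitian (see \cite{Ne99}). Choose a Cartan decomposition $\g_1=\fk\oplus\fp$ with $k\in\fp$. The center of $\fk$ is spanned by an interior point $z$ of $C$ with $(\ad z)^2=-1$ on $\fp$. From $\tau(\fk)=\fk$ and $-\tau(C)=C$ we get $\tau z=-z$. Thus $z=z_1+z_{-1}$ with $z_{\pm1}\in\g^{\pm1}$. As $C$ is invariant under $e^{\R\ad k}$, the cone $C\cap(\g^1+\g^{-1})$ is the sum of the cones $C\cap\g^{\pm1}$. Hence $z_{\pm1}$ are interior points of these cones in $\g_1\cap\g^{\pm1}$.

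For $y:=z_1-z_{-1}$ we have $[k,z]=y$, $[k,y]=z$ and $[z,y]=k$. So $z,k,y$ span a subalgebra $\fl\cong\mathfrak{sl}_2(\R)$. Let $L$ be the corresponding simply connected group. A computation with $2\times2$-matrices shows that
\[ \exp(ty)\in\exp\big((0,\infty)z_1\big)\exp(\R k)\exp\big(-(0,\infty)z_{-1}\big)\quad\text{for } t>0. \]
By (S3), all elements of $G_1$ near $\exp(ty)$ therefore map $\sV$ into itself.

Put $w_t:=\exp(-ty)$. For an $e$-neighborhood $N\subseteq G_+\times G_-$, let
\[ \sK_t(N):=\sV_{w_tNa}\cap Z\sV'_{\tau(w_tNa)}. \]
The preceding observation gives
\begin{equation}\label{eq:mono}
U(g)\sK_t(N)\subseteq\sK_{2t}(N)\quad\text{for $g\in G_1$ near $e$}.
\end{equation}
Hence $w_{2t}a\in\Omega(\cH)$ as soon as $\sK_t(N)$ is cyclic. It remains to find, for every $t>0$, an $N$ for which $\sK_{2t}(N)$ is cyclic. This involves only the representation of $L\times G_+\times G_-$. By Mautner's lemma, vectors fixed by $\exp(\R k)$ are fixed by $G_1$, so that $L$ has no non-zero fixed vector.

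\medskip
\nin{\bf Step 2:} Reduction to tensor products.

We shall choose $N$ independently of the representation. By Lemma~\ref{lem:disint}, it then suffices to treat the irreducible unitary representations $U_\lambda\otimes\rho_+\otimes\rho_-$ with a scalar twist, where $U_\lambda$ has lowest weight $\lambda>0$. By the same lemma, we may enlarge $\rho_\pm$ to $U_\pm:=\rho_\pm\oplus\overline{\rho_\pm\circ\tau}$. Each of $U_\lambda,U_+,U_-$ extends antiunitarily. So we may assume that $Z$ is scalar and
\[ \cH=\cH_\lambda\otimes\cM,\qquad \cM=\cH_+\otimes\cH_-,\qquad \sV=\sV_\lambda\otimes\sV_+\otimes\sV_-. \]

The subspaces $U_+(a)\sV_+$ and $U_+(\tau(a))\sV_+'$ have the same modular group. Their conjugations are $U_+(b)J_+$ and $U_+(b)^{-1}J_+$, where $b=a\tau(a)^{-1}$. The assumption on $a$ gives $\Ad(b)\tau=\Ad(b)^{-1}\tau$ on $\g_+$, so that $b^2$ is central. As $\tau(b^2)=b^{-2}$, the operator $U_+(b^2)$ is scalar. Hence
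\begin{equation}\label{eq:phase}
U_+(\tau(a))\sV_+'=c\,U_+(a)\sV_+\quad\text{for some } c \text{ with } |c|=1.
\end{equation}

\nin{\bf Step 3:} Boundary conditions on two arcs.

We identify $z,k,y$ with the vector fields $\partial_x$, $\cos x\,\partial_x$, $\sin x\,\partial_x$ on $\R$. Let $A^\infty$ denote the holomorphic functions on the unit disc that are smooth up to the boundary. The smooth vectors of $U_\lambda$ are the functions $f(x)=e^{i\lambda x}F(e^{ix})$, $F\in A^\infty$, and $u\partial_x$ acts by $uf'+\lambda u'f$.

For an interval $I$, let $\sH(I)\subseteq\cH_\lambda$ be the closed real span of the vectors representing the functionals $f\mapsto\int\phi f$, $\phi\in C_c^\infty(I,\R)$. Let $u\partial_x\in\fl$ be an Euler element and $I$ a component of $\{u>0\}$. Then $\sH(I)$ is standard, its modular group is generated by $u\partial_x$, and its conjugation implements the corresponding involution. This is \cite[Thm.~5.3(a)]{NO21} for $\mathfrak{sl}_2(\R)$, combined with covariance.

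The modular groups of $\sV_1:=U_\lambda(w_t)\sV_\lambda$ and $\sV_2:=ZU_\lambda(\tau(w_t))\sV_\lambda'$ are generated by $(\sinh t\pm\cosh t\cos x)\partial_x$. These vector fields are negative on
\[ I_1=\{x\in(0,2\pi):\cos x<-\tanh t\},\qquad I_2=\{x\in(-\pi,\pi):\cos x>\tanh t\}, \]
respectively. By Schur's lemma, $\sV_j'=c_j\sH(I_j)$ with $|c_j|=1$. Let $\sK\subseteq\cM$ be standard, and let $f(x)=e^{i\lambda x}F(e^{ix})$ with an $\cM$-valued $A^\infty$-function $F$. Then
\begin{equation}\label{eq:bc}
f(I_j)\subseteq c_j\sK\quad\Longrightarrow\quad f\in(\sV_j'\otimes\sK')'=\sV_j\otimes\sK.
\end{equation}

\nin{\bf Step 4:} Construction of a total set.

The arcs $e^{iI_1}$ and $e^{iI_2}$ have disjoint closures. Every smooth real function on the circle is the imaginary part of an element of $A^\infty$. So there is a $\psi\in A^\infty$ with $0\le\Im\psi\le\pi$, whose imaginary part is $0$ on $e^{iI_1}$ and $\pi$ on $e^{iI_2}$. The number $R:=\max|\Re\psi|$ depends only on $t$. Likewise, there is an $m\in\exp(A^\infty)$ such that $e^{i\lambda x}m(e^{ix})$ lies in $c_1\R$ on $I_1$ and in $c_2c\R$ on $I_2$.

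Let $N_\pm^0\subseteq G_\pm$ be the uniform neighborhoods from Theorem~\ref{thm:reg}. Choose $\tau$-invariant $e$-neighborhoods $N_\pm\subseteq G_\pm$ with
\[ a^{-1}N_+a\subseteq N_+^0,\qquad \exp(-rk_-)N_-\exp(rk_-)\subseteq N_-^0\quad\text{for } |r|\le R+1, \]
and put $N:=N_+\times N_-$. This does not depend on the representation. Consider the vectors
\[ v_+\in U_+(a)(\sV_+)_{N_+^0},\qquad v_-=\int\phi(r)U_-(\exp rk_-)v\,dr, \]
where $v\in(\sV_-)_{N_-^0}$ and $\phi\in C_c^\infty((-1,1),\R)$. They form total subsets of $\cH_+$ and $\cH_-$. The map $v_-(\zeta):=e^{\zeta\partial U_-(k_-)}v_-$ is smooth on $0\le\Im\zeta\le\pi$. Therefore
\[ f(x):=e^{i\lambda x}m(e^{ix})\ v_+\otimes v_-(\psi(e^{ix})) \]
is a function of the type considered in \eqref{eq:bc}.

Let $n_\pm\in N_\pm$ and $|r|\le R$. Then $v_+\in U_+(n_+a)\sV_+$ and $v_-(r)\in U_-(n_-)\sV_-$. By \eqref{eq:phase} and (S1), we also have
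\[ cv_+\in U_+(\tau(n_+a))\sV_+',\qquad v_-(r+\pi i)=J_-v_-(r)\in U_-(\tau(n_-))\sV_-'. \]
Applying \eqref{eq:bc} on $I_1$ and on $I_2$, we obtain $f\in\sK_t(N)$.

The inclusion \eqref{eq:mono} holds here with $L$ in place of $G_1$, by the same argument. We apply Lemma~\ref{lem:rs} to $L$ and $\Sigma=\Ad(L)z$. It shows that the closed complex span of $\sK_{2t}(N)$ contains the closed $L$-invariant subspace generated by all these $f$. This subspace has the form $\cH_\lambda\otimes\cM_0$, and $\cM_0$ contains the values $f(\pi)$. These are total in $\cM$, so that $\sK_{2t}(N)$ is cyclic.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $G$ be a connected Lie group, $(U,\cH)$ an antiunitary representation of $G_\tau$, and $Z$ a twist. Suppose that $\g$ is reductive, or that the cones $C_\pm$ have interior points in $\g^{\pm1}$. Then the following are equivalent:
\begin{itemize}
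\item[\rm(a)] Some homogeneous space of $G$ carries a $Z$-dual net.
\item[\rm(b)] There is a real subspace $\sE\subseteq\cH^{-\infty}$ for which the net $\sH_\sE$ on $G$ satisfies {\rm(Iso), (Cov), (RS), (BW)} and {\rm(Inv)}.
\item[\rm(c)] There is a $g\in G$ with $U(g)\sV\cap\cH_\circ=Z\sV'\cap\cH_\circ$.
\end{itemize}
The implications {\rm(b) $\Rightarrow$ (a) $\Rightarrow$ (c)} hold without either assumption.
\end{thm}

\begin{proof}
In view of Theorems~\ref{thm:nec} and~\ref{thm:spec}, only (c) $\Rightarrow$ (b) for reductive $\g$ remains. We show that $\Omega(\cH)\neq\emptyset$. For this we may assume that $G$ is simply connected.

\medskip
\nin{\bf Step 1:} Splitting off factors of positive energy.

Put $\cH_0:=\cH$. Suppose that $\cH_{j-1}$ reduces $U(G_\tau)$ and $Z$ and is not cone-free. Choose $x\in C_{\cH_{j-1}}$ acting non-trivially on it. Since $-\tau x\in C_{\cH_{j-1}}$, the element $x':=x-\tau x\in\g^1+\g^{-1}$ has the same two properties. So $x'$ has a non-zero component in a simple ideal $\g_j$ which acts non-trivially on $\cH_{j-1}$. The component $k$ of $h$ in $\g_j$ is then non-zero. One of the limits $\lim_{t\to\pm\infty}e^{-|t|}e^{t\ad k}x'$ is a non-zero element of $C_{\cH_{j-1}}\cap\g_j$.

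Let $\cH_j$ be the space of $G_j$-fixed vectors in $\cH_{j-1}$, and let $\cK_j:=\cH_{j-1}\ominus\cH_j$. The ideals $\g_j$ are distinct, so the process stops with
\[ \cH=\cK_1\oplus\cdots\oplus\cK_m\oplus\cH_m,\qquad \cH_m\subseteq\cH_\circ. \]

\nin{\bf Step 2:} The remaining summand.

Let $G_+$ be the product of the simple factors acting non-trivially on $\cH_m$, and let $k_+$ be the corresponding component of $h$. By (c), $U(g)\sV=Z\sV'$ holds on $\cH_m$. As the connected center of $G$ lies in $H$, we may take $g\in G_+$. Comparing modular groups gives $\Ad(g)k_+=-k_+$.

Choose a Cartan decomposition $G_+=K\exp\fp$ with $k_+\in\fp$, and write $g=u\exp p$. Then $e^{\ad p}k_+\in\fp$, so that $\sinh(\ad p)k_+=0$. Hence $[p,k_+]=0$ and $\exp p\in H$. The exponential map of the Riemannian symmetric space $K/(K^\tau)_0$ is surjective, and $(K^\tau)_0\subseteq H$. Thus $g\in\exp(x)H$ for some $x\in\fk$ with $\tau x=-x$.

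For $a:=\exp(x/2)$ we have $\tau(a)=a^{-1}$. Therefore
\[ \Ad(\tau(a))k_+=-\Ad(a)k_+,\qquad ZU(\tau(a))\sV'=U(a)\sV\ \text{ on }\cH_m. \]
For every $\tau$-invariant $e$-neighborhood $N$, it follows that $Z\sV'_{\tau(Na)}=\sV_{Na}$ on $\cH_m$. By Theorem~\ref{thm:reg}, $a\in\Omega(\cH_m)$.

\medskip
\nin{\bf Step 3:} A common element.

No $G_j$ is a factor of $G_+$. So Proposition~\ref{prop:factor} provides $y_j\in\g_j$ with $\exp(-ty_j)a\in\Omega(\cK_j)$ for all $t>0$. Put
\[ a_j:=\exp(-t_1y_1)\cdots\exp(-t_jy_j)\,a,\qquad t_1,\dots,t_m>0. \]
Since $G_1,\dots,G_{j-1}$ act trivially on $\cK_j$, we have $a_j\in\Omega(\cK_j)$. Likewise $a_m\in\Omega(\cH_m)$. The sets $\Omega(\cK_i)$ are open, so we can choose $t_1,t_2,\dots$ successively so small that $a_j\in\Omega(\cK_i)$ for all $i\le j$. Then $a_m\in\Omega(\cH)$.
\end{proof}

\subsection{Consequences and examples}

\begin{cor}\label{cor:simple}
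Let $\g$ be simple, and suppose that $G$ has no non-zero fixed vector in $\cH$. A $Z$-dual net exists if and only if one of the following holds:
\begin{itemize}
\item[\rm(i)] $C_U\neq\{0\}$.
\item[\rm(ii)] There is a $g\in G$ with $\Ad(g)h=-h$ and $U(g\tau(g)^{-1})=ZJZ^{-1}J$.
\end{itemize}
\end{cor}

\begin{proof}
In case (i) we have $\cH_\circ=\{0\}$. Otherwise $\cH_\circ=\cH$, and (ii) says that $U(g)\sV$ and $Z\sV'$ have the same modular objects.
\end{proof}

If $JZJ=Z^{-1}$, the second relation in (ii) reads $U(g\tau(g)^{-1})=Z^2$. This is the spin--statistics relation of \cite{MNO26}. Here the existence of $g$ is part of the conclusion.

\begin{ex}
(a) Let $G=\SL_n(\R)$, and let $h$ have two eigenvalues with different multiplicities, so that $-h\notin\Ad(G)h$. All representations carry nets with (Iso), (Cov), (RS) and (BW). No non-trivial one carries a $Z$-dual net, for any twist and on any homogeneous space.

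(b) Let $G$ be the universal covering group of $\SL_2(\R)$, with center generated by $\exp(2\pi z)$. If $\Ad(g)h=-h$, then $g\tau(g)^{-1}$ is an odd power of this generator, and all odd powers occur. Suppose that $U(\exp2\pi z)=e^{2\pi i\nu}\1$. If $U$ belongs to the principal or complementary series, an untwisted dual net exists if and only if $\nu$ is a rational number with odd denominator. For lowest weight representations it exists for all $\nu$.
\end{ex}

For groups that need not be reductive, Theorem~\ref{thm:nec} and Proposition~\ref{prop:crit} also settle the cone-free case.

\begin{cor}\label{cor:conefree}
Let $G$ be any connected Lie group and $C_U=\{0\}$. A $Z$-dual net exists if and only if $U$ is regular and $Z\sV'\in U(G)\sV$.
\end{cor}

\section{Perspectives}\label{sec:6}

Without one of the two assumptions in Theorem~\ref{thm:main}, the implication (c) $\Rightarrow$ (a) can fail.

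\begin{ex}
Let $G=\R^2\rtimes\R_+^\times$, with $h$ generating the dilations, so that $\g^1=\R^2$. Let $\cH$ be the $L^2$-space of the half plane $\{p_1>0\}$. Translations act by $U(b)=e^{i\la b,p\ra}$, dilations act in the natural way, and $J$ is complex conjugation. The operator $p_1$ is positive and injective. Hence $\cH_\circ=\{0\}$ and \eqref{eq:star} holds.

Suppose that a $Z$-dual net exists. By Proposition~\ref{prop:crit}(a), $\sV\cap ZU(b)\sV'$ is cyclic for all $b$ in a non-empty open set, hence for some $b\notin\R e_1$. The spectral subspace $\la b,p\ra<0$ is non-zero and reduces $U(G_\tau)$ and $Z$. On it, (S3) gives $U(b)\sV'\subseteq\sV'$, so that $\sV\cap Z\sV'$ is cyclic there. By (S2), $\sV=Z\sV'$ on this subspace. Then the dilations act trivially on it, which is absurd.
\end{ex}

What remains open is a criterion for non-reductive groups whose positive cone lies between the cases of Corollary~\ref{cor:conefree} and Theorem~\ref{thm:spec}. In the proof of Theorem~\ref{thm:conj}, the geodesics may then escape in a direction of $C_U$. One would have to understand the continuation of the orbit map beyond this point.

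\appendix

\section{Disintegration of intersections}\label{app:a}

In this appendix we show that cyclicity of the intersections in Section~\ref{sec:5} can be tested on irreducible unitary representations.

Let $\rho$ be a unitary representation of $G$ and $\omega$ a unitary operator commuting with it. We regard $(\rho,\omega)$ as a representation of $G\times\Z$. For $\emptyset\neq A\subseteq G$, let $\cE_A(\rho,\omega)$ be the space of vectors on which all the operators
\begin{equation}\label{eq:T}
\rho(\tau(a))e^{\pi i\partial\rho(h)}\rho(a)^{-1},\qquad \omega\,\rho(a)e^{-\pi i\partial\rho(h)}\rho(\tau(a))^{-1},\qquad a\in A,
\end{equation}
are defined and coincide.

\begin{lem}\label{lem:disint}
{\rm(a)} For an antiunitary representation $U$ and a twist $Z$, the subspace $\sK=\sV_A\cap Z\sV'_{\tau(A)}$ satisfies $\sK+i\sK=\cE_A(U|_G,JZJZ^{-1})$.

{\rm(b)} Density of $\cE_A$ passes to subrepresentations. It holds for a direct integral if it holds for almost all components.
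\end{lem}

\begin{proof}
(a) Multiplied from the left by $J$, the operators \eqref{eq:T} are the Tomita operators of $U(a)\sV$ and $ZU(\tau(a))\sV'$. These coincide on $\sK+i\sK$. Conversely, if they all map $\xi$ to the same vector $\xi^*$, then they all fix $\xi+\xi^*$ and $i(\xi-\xi^*)$.

(b) The operators \eqref{eq:T} commute with the projections onto subrepresentations, which gives the first assertion. For the second, note that $\cE_A$ is the first projection of the intersection of their graphs. The graphs are translates of two fixed closed subspaces by unitaries depending strongly continuously on $a$. We may therefore replace $A$ by a countable dense subset. In a direct integral each graph is decomposable. Countable intersections of decomposable subspaces, and closures of their images under decomposable operators, are formed fiberwise.
\end{proof}

\end{document}
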